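# Small maximal separated collections: how far purity fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Postnikov proved that, for $d\ge4$ and $n\ge d+2$, the inclusion-maximal $(d-1)$-separated collections of subsets of $[n]$ do not all have the same size. We determine the smallest size asymptotically, uniformly in $d$. For fixed $d\ge 4$ it is $(2+o(1))n^{d-1}/(d-1)!$, whereas the largest is $(1+o(1))n^d/d!$. The smallest size exceeds the number of vertices of the cyclic zonotope by at most $n^{d/3+1+o(1)}$. Almost every integer between the two extremes is also the size of a maximal collection.

## 1. Introduction

Let $n\ge d\ge2$. Identify $X\subseteq[n]$ with the sign vector $x\in\{+1,-1\}^n$ that is positive exactly on $X$. Two vectors $x,y$ *conflict* if there are positions $i_0<\dots<i_d$ on which $x$ alternates and $y=-x$. Otherwise they are *$(d-1)$-separated*, or simply *separated*. A collection is separated if its members are pairwise separated. A *maximal collection* is a separated collection that is maximal under inclusion.

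Let $\operatorname{sat}(n,d)$ be the least size of a maximal collection. In the language of [1], this is the saturation number for $(AB)^{(d+1)/2}$-free hypergraphs on an ordered $n$-set.

A *change* of $x$ is an index $c\in[n-1]$ with $x_c\ne x_{c+1}$. Call $x$ *outer* if it has fewer than $d$ changes, and *inner* otherwise. The outer vectors label the vertices of the cyclic zonotope $Z(n,d)$. They conflict with nothing, so they lie in every maximal collection. Put

$$b=b(n,d)=2\sum_{i<d}\binom{n-1}{i},\qquad s=s(n,d)=\sum_{i\le d}\binom ni=b+\binom{n-1}{d}.$$

Thus $b$ is the number of outer vectors.

### Known results

Every maximal collection has size $s$ when $d=2$ (Leclerc and Zelevinsky [8]) and when $d=3$ (Galashin [6]). This property is called *purity*.

Galashin and Postnikov [7] proved that the largest size is always $s$, attained exactly by the vertex sets of cubillages (fine zonotopal tilings) of $Z(n,d)$. They also proved that purity holds if and only if $d\le3$ or $n\le d+1$.

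Danilov, Karzanov and Koshevoy [2, Theorem 1.1] gave another proof of this classification. They exhibit a maximal collection of size $55$ for $(n,d)=(6,4)$, where $s=57$, and lift its non-extendability to larger parameters. Later work includes a survey [3] and weak and symmetric variants [4, 5].

In the non-pure range these results give $b\le\operatorname{sat}(n,d)<s$. I know of no earlier result determining even the order of magnitude of $\operatorname{sat}(n,d)$.

### New results

**Theorem 1.** Let $n>d$. For every even $k$ with $0\le k\le d/2$ there is a maximal collection of size exactly

$$b+\binom{n-1-k}{d-k}.$$

Consequently, for all $4\le d<n$,

$$b\le \operatorname{sat}(n,d)\le\Big(1+\frac{3}{n-1}\Big)b .$$

The choices $k=0$ and $k=2$ already give every non-pure case of the classification. The second assertion shows that, for fixed $d\ge4$, the ratio of the largest size to the smallest is asymptotic to $n/(2d)$.

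In the next two theorems $d$ is fixed and $n\to\infty$. All implied constants may depend on $d$.

**Theorem 2.** For $d\ge4$,

$$\Omega\big(n^{\lfloor (d+1)/3\rfloor/2}\big)\le \operatorname{sat}(n,d)-b\le O\big(n^{\lfloor d/3\rfloor+1}(\log n)^d\big).$$

**Theorem 3.** For every $d\ge4$ there is a constant $C$ such that, for all large $n$, every integer in

$$\Big[\,b+Cn^{\lceil (d+2)/3\rceil}(\log n)^d,\ \ s-2d\,\Big]$$

is the size of a maximal collection.

The main tool is a product construction in which signs multiply. The only outside results used in the proofs are Helly's theorem and Zaslavsky's region count, both in Section 6.

## 2. Signed systems and the proof of Theorem 1

Put $N=n-1$. An *$e$-tuple* is an increasing sequence $a=(a_1<\dots<a_e)$ in $[N]$. For two $e$-tuples write

- $a\sim a'$ if $a_i<a'_{i+1}$ and $a'_i<a_{i+1}$ for all $1\le i<e$;
- $a\preceq a'$ if $a\sim a'$, $a_1\ge a'_1$ and $a_e\le a'_e$.

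Both relations are reflexive. We never use transitivity.

An *$e$-system* is a set $T$ of $e$-tuples with a sign function $\varepsilon:T\to\{\pm1\}$ such that:

- **(S1)** If $a,a'\in T$ and $a\sim a'$, then $\varepsilon(a)=\varepsilon(a')$.
- **(S2)** For every $e$-tuple $t\notin T$ there are $a^+,a^-\in T$ with $a^\pm\preceq t$ and $\varepsilon(a^\pm)=\pm1$.

Here are two examples.

- The 1-system $U$ consists of all 1-tuples, each with sign $+1$.
- The 2-system $P$ consists of the pairs $(c,c+1)$, with sign $(-1)^c$. Distinct members are not related by $\sim$. For $t\notin P$, the pairs $(t_1,t_1+1)$ and $(t_1+1,t_1+2)$ verify (S2).

The *product* $TT'$ of an $e$-system and an $e'$-system consists of the increasing concatenations $(a,a')$ with $a\in T$ and $a'\in T'$. The sign of $(a,a')$ is $\varepsilon(a)\varepsilon'(a')$. The product is associative.

**Lemma 4.** $TT'$ is an $(e+e')$-system.

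*Proof.* If two concatenations are related by $\sim$, so are their corresponding factors. This gives (S1).

Let $(t,t')$ be a tuple outside $TT'$. Suppose $t\notin T$; the case $t'\notin T'$ is symmetric. Choose $a^\pm\preceq t$ by (S2). Choose $a'\in T'$ with $a'\preceq t'$, taking $a'=t'$ if $t'\in T'$. Since

$$a^\pm_e\le t_e<t'_1\le a'_1,$$

both $(a^+,a')$ and $(a^-,a')$ are increasing and are $\preceq(t,t')$. Their signs are opposite. ∎

For a $d$-system $T$, let $\mathcal F(T)$ contain one vector for each $a\in T$: the vector with changes $a$ and first coordinate $\varepsilon(a)$. Note that if a vector has exactly $d$ changes $a_1<\dots<a_d$ and alternates on $i_0<\dots<i_d$, then

$$i_{l-1}\le a_l<i_l\qquad(1\le l\le d).\tag{1}$$

**Lemma 5.** The collection $\mathcal F(T)$ is separated. Suppose that $y$ has changes $c_1<\dots<c_{d+h}$, where $h\ge0$, and is separated from every member of $\mathcal F(T)$. Then each *window* $W_j=(c_{j+1},\dots,c_{j+d})$ satisfies

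$$W_j\in T,\qquad \varepsilon(W_j)=(-1)^jy_1\qquad(0\le j\le h).$$

In particular, $y\in\mathcal F(T)$ if $h=0$.

*Proof.* If two members of $\mathcal F(T)$ conflict, then by (1) their tuples are related by $\sim$ and their first coordinates are opposite. This contradicts (S1).

Suppose the conclusion fails for $t=W_j$. Then some $a\in T$ has $a\preceq t$ and $\varepsilon(a)=-(-1)^jy_1$: use (S2) if $t\notin T$, and take $a=t$ otherwise. Let $x\in\mathcal F(T)$ correspond to $a$. Set

$$i_0=t_1,\qquad i_l=\max(a_l,t_l)+1\quad(1\le l\le d).$$

Because $a\preceq t$, we have $i_l\le\min(a_{l+1},t_{l+1})$ for $0\le l<d$, and $i_d=t_d+1$. So exactly $l$ changes of $x$, and exactly $j+l$ changes of $y$, are smaller than $i_l$. Hence $x_{i_l}=(-1)^l\varepsilon(a)=-y_{i_l}$ for all $l$, which is a conflict. ∎

**Proof of Theorem 1.** Take $T=P^kU^{d-2k}$. Its members are the $d$-tuples with $a_{2i}=a_{2i-1}+1$ for $1\le i\le k$, so $|T|=\binom{n-1-k}{d-k}$.

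Suppose that a vector $y$ as in Lemma 5 has $h\ge1$. Since $W_0\in T$, we have $c_{2i}=c_{2i-1}+1$ for $i\le k$. As $k$ is even,

$$\varepsilon(W_1)=(-1)^{c_2+c_4+\dots+c_{2k}}=(-1)^k\varepsilon(W_0)=\varepsilon(W_0).$$

This contradicts Lemma 5. Therefore $\mathcal F(T)$ together with the outer vectors is a maximal collection.

For the second assertion take $k=2\lfloor d/4\rfloor\ge2$ and put $g=n-d-1\ge0$. Since $d\le2k+3$, we have $(k-1)/(d-1)\ge1/6$. Bernoulli's inequality gives

$$\frac{\binom{n-1-k}{d-k}}{\binom{n-1}{d-1}}
=\frac{g+1}{n-1}\prod_{i=1}^{k-1}\Big(1+\frac g{d-i}\Big)^{-1}
\le\frac{g+1}{(n-1)(1+g/6)}\le\frac6{n-1}.$$

Finally, $b\ge2\binom{n-1}{d-1}$. ∎

For $(n,d,k)=(6,4,2)$ the inner sets are $25$, $1356$ and $1246$. This is one of the triples in [2].

## 3. The upper bound in Theorem 2

We construct a 3-system with only $O(n\log n)$ members.

For an integer $z\ge1$, put $\hat z=z$ if $z$ is even and $\hat z=z+3$ if $z$ is odd. Let $\rho(z)\ge2$ be the largest power of two dividing $\hat z$. Put $L=4\log_2(n+3)$. The function $\rho$ has four properties.

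- **(a)** If $z<z'$ have the same parity, then $z'-z\ge\min(\rho(z),\rho(z'))$. Indeed, this minimum divides $z'-z$.
- **(b)** If $z'=z\pm\rho(z)\ge1$, then $\rho(z')\ge2\rho(z)$.
- **(c)** $\min(\rho(z),\rho(z+1))\le4$, because $\hat z$ and $\widehat{z+1}$ differ by $2$ or $4$.
- **(d)** For any integer $v$, at most $L$ values $z\in[n]$ satisfy $|z-v|\le\rho(z)$. Indeed, the integers of a given parity with $\rho(z)=2^j$ lie in one residue class modulo $2^{j+1}$. At most two of them are within $2^j$ of $v$.

Let $Q$ consist of the 3-tuples $(a,c,e)$ with

$$c-a<\rho(c+1)\quad\text{and}\quad e-c<\rho(c),$$

and give $(a,c,e)$ the sign $(-1)^c$. Every triple of consecutive integers in $[N]$ belongs to $Q$.

**Lemma 6.** $Q$ is a 3-system. Given the first or the last entry of a member of $Q$, there are at most $L$ choices for its middle entry. An interval of $m$ integers contains at most $6mL$ members of $Q$.

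*Proof.* The relation $(a,c,e)\sim(a',c',e')$ means that $a<c'<e$ and $a'<c<e'$.

Suppose two related members of $Q$ have middle entries $c<c'$ of opposite parity. Then

$$c'+1-c\le e-c<\rho(c),\qquad c'+1-c\le c'-a'<\rho(c'+1).$$

This contradicts (a) for $c$ and $c'+1$. So (S1) holds.

For (S2), let $t=(a,c,e)\notin Q$. The triple $(c-1,c,c+1)$ lies in $Q$ and is $\preceq t$. We find another with the opposite sign.

- If $e-c\ge\rho(c)$, put $c'=c+\rho(c)-1$, so that $c<c'<e$. By (b), $c'-(c-1)=\rho(c)<\rho(c'+1)$. Take $(c-1,c',c'+1)$.
- If $c-a\ge\rho(c+1)$, put $c'=c+1-\rho(c+1)$, so that $a<c'<c$. By (b), $c+1-c'=\rho(c+1)<\rho(c')$. Take $(c'-1,c',c+1)$.

In each case the chosen triple lies in $Q$ and is $\preceq t$, and $c'-c$ is odd.

The bound on the middle entry is (d), applied with $(z,v)=(c+1,a)$ or $(z,v)=(c,e)$. By (c), each member of $Q$ has $c-a\le3$ or $e-c\le3$. In the first case, choosing $e,c,a$ in this order gives at most $3mL$ triples in the interval. The second case is symmetric. ∎

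**Lemma 7.** Let $T=P^pQ^qU^u$, where $2p+3q+u=d$, $p\ge1$ and $p+q\ge2$. The number of inner vectors separated from all of $\mathcal F(T)$ is $O(n^{p+q+u}L^d)$.

*Proof.* By Lemma 5, such a vector is determined by its changes $c_1<\dots<c_{d+h}$. The last $u$ changes can be chosen in at most $n^u$ ways. Put $e=2p+3q$. We count the choices of $c_1,\dots,c_{e+h}$.

For $h=0$ there are at most $n^p(6nL)^q$ choices.

Let $h\ge1$. The $P$-factors of the windows force $c_1,\dots,c_{2p+h}$ to be consecutive integers. The $Q$-factors give $(c_{m-2},c_{m-1},c_m)\in Q$ whenever

$$m=2p+3i+j,\qquad 1\le i\le q,\quad 0\le j\le h.\tag{2}$$

For each such $m$, the value of $c_m$ leaves at most $L$ choices for $c_{m-1}$.

If $h=1$, choose $c_1$ and the $q$ entries $c_{2p+3i+1}$, and step backwards twice from each of the latter. This gives at most $n^{q+1}L^{2q}$ choices.

If $h\ge2$, then (2) covers every $m$ with $2p+h<m\le e+h$. Choose $c_{e+h}$ and step backwards $3q$ times to $c_{2p+h}$, which determines the earlier entries. This gives at most $nL^{3q}$ choices for each $h$, and at most $n^2L^{3q}$ in total.

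Each of the three counts is $O(n^{p+q}L^d)$. ∎

Every $d\ge4$ can be written as $2p+3q$ with $p\in\{1,2,3\}$ and $q\ge0$. Then $p+q=\lfloor d/3\rfloor+1\ge2$. Extend $\mathcal F(P^pQ^q)$ to a maximal collection in any way. Lemma 7 bounds its number of inner members, which proves the upper bound in Theorem 2.

## 4. The lower bound in Theorem 2

Put $\tau=\lfloor(d+1)/3\rfloor$ and $g=\lfloor(n-2)/3\rfloor$. For a $\tau$-subset $\Gamma$ of $\{3,6,\dots,3g\}$, let $y^\Gamma$ be the vector that starts with $+1$ and has changes $c-1,c,c+1$ for each $c\in\Gamma$. If $3\tau=d-1$, give it one further change at $1$. Then $y^\Gamma$ has $d$ or $d+1$ changes.

Call the maximal constant runs of a vector its *blocks*. An alternating sequence of $d+1$ positions in $y^\Gamma$ meets every block, except possibly the first or the last. For $c\in\Gamma$, the singletons $\{c\}$ and $\{c+1\}$ are blocks, and neither is first or last. So any vector conflicting with $y^\Gamma$ equals $-y^\Gamma$ at $c$ and $c+1$, for every $c\in\Gamma$. The same holds with $y^\Gamma$ and $-y^\Gamma$ exchanged.

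Let $\mathcal S$ be a maximal collection with $M$ inner members. At most $M$ sets $\Gamma$ have $y^\Gamma\in\mathcal S$ or $-y^\Gamma\in\mathcal S$. For every other $\Gamma$, maximality gives inner members $z,z'$ conflicting with $y^\Gamma$ and $-y^\Gamma$ respectively. Then

$$z_c=-z_{c+1}=-z'_c=z'_{c+1}\qquad(c\in\Gamma).$$

Each index $c$ satisfying these equalities is a sign change between two consecutive nonzero entries of $z-z'$. Since $z$ and $z'$ are separated, there are at most $d-1$ such indices. Hence

$$\binom g\tau\le M+\binom M2\binom{d-1}{\tau},$$

and $M=\Omega(n^{\tau/2})$. This completes the proof of Theorem 2. ∎

## 5. Long intervals of sizes

**Proposition 8.** Fix $d\ge4$ and an integer $f$ with $(d-4)/3\le f\le d-4$. For large $n$ there is $M=O(n^{f+2}L^d)$ such that every integer in $[M,M+n^{f+7/2}]$ is the number of inner members of a maximal collection.

*Proof.* Write $d-4$ as a sum of $f$ terms from $\{1,2,3\}$. This gives a $(d-4)$-system $B=P^pQ^qU^u$ with $p+q+u=f$. If $d=4$, let $B$ consist of the empty tuple, with sign $+1$. We perturb the factor $P^2$ in $P^2B$.

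**Step 1: systems from colourings.** A *cell* is a pair of integers $(v,w)$ with $v\ge1$ and $v+2\le w\le N-1$. Its column is $v$ and its row is $w$. The *rectangle* of a 4-tuple $a$ is the set of cells $[a_1,a_2-1]\times[a_3,a_4-1]$.

A colouring $\chi$ of the cells by $\pm1$ is *admissible* if:

- **(A1)** $\chi(v,w)=+1$ whenever $v+w$ is even.
- **(A2)** Every monochromatic rectangle with more than one cell lies in the region $v\le N/4$, $w\ge3N/4$.

Let $T_\chi$ consist of the 4-tuples whose rectangle is monochromatic, signed by that colour. Tuples related by $\sim$ have intersecting rectangles, which gives (S1). Every cell $(v,w)$ in the rectangle of $t$ satisfies $(v,v+1,w,w+1)\preceq t$, which gives (S2). So $T_\chi$ is a 4-system.

The checkerboard $\chi_0(v,w)=(-1)^{v+w}$ is admissible, and $T_{\chi_0}=P^2$. Put $\mathcal F_\chi=\mathcal F(T_\chi B)$. Let $\mathcal H_\chi$ be the set of vectors with more than $d$ changes that are separated from all of $\mathcal F_\chi$.

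**Step 2: $\mathcal H_\chi$ is the same for all admissible $\chi$.** Let $y\in\mathcal H_\chi$ have changes $c_1<\dots<c_{d+h}$, and let $0\le j<h$. By Lemma 5, the rectangles of $(c_{j+1},\dots,c_{j+4})$ and $(c_{j+2},\dots,c_{j+5})$ are both monochromatic.

If the first has more than one cell, (A2) gives $c_{j+2}\le N/4+1$ and $c_{j+3}\ge3N/4$. Then the second violates (A2). If the second has more than one cell, then $c_{j+3}\le N/4+1$ and $c_{j+4}\ge3N/4$, and the first violates (A2). So both are single cells. It follows that $c_1,\dots,c_{h+4}$ are consecutive integers.

Suppose $y$ conflicts with some $x\in\mathcal F_{\chi'}$ on $i_0<\dots<i_d$, where $\chi'$ is admissible. Number the blocks of $y$ by $0,\dots,d+h$. The block containing $i_l$ has its number in $[l,l+h]$. Blocks $1,\dots,h+3$ are singletons, so $y$ alternates on the whole interval $[i_1,i_3]$. As $y_{i_1}=y_{i_3}$, the difference $i_3-i_1$ is even.

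By (1), the cell $(i_1-1,i_3-1)$ lies in the rectangle of the first four changes of $x$. By (A1), this cell has colour $+1$ under both $\chi'$ and $\chi$. Replace those four changes by $i_1-1,\ i_1,\ i_3-1,\ i_3$, keeping the first coordinate and the other changes. The resulting vector lies in $\mathcal F_\chi$ and agrees with $x$ on $i_0,\dots,i_d$. It therefore conflicts with $y$, a contradiction.

Thus $\mathcal H_\chi\subseteq\mathcal H_{\chi'}$, and equality follows by symmetry.

Fix an inclusion-maximal separated subfamily $\mathcal H$ of this common set. By Lemma 5, for every admissible $\chi$ the outer vectors together with $\mathcal F_\chi\cup\mathcal H$ form a maximal collection. By Lemma 7,

$$|\mathcal F_{\chi_0}|+|\mathcal H|=O(n^{f+2}L^d).$$

It remains to control the *gain* $|\mathcal F_\chi|-|\mathcal F_{\chi_0}|$.

**Step 3: patches.** Define the *depth* of row $w$ to be $N-d+3-w$. Suppose the least depth in the rectangle of a 4-tuple is $j$. The number of ways to append a member of $B$ to this tuple is then the number $\omega_j$ of members of $B$ lying in the last $d-4+j$ elements of $[N]$. Call $\omega_j$ the *weight* of the rectangle.

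We have $\omega_j=0$ for $j<0$, $\omega_0=1$ and $\omega_1\le d-3$. For $j\ge0$,

$$\binom{j+f}{f}\le\omega_j\le O\big((j+1)^fL^d\big).\tag{3}$$

The lower bound counts the members of $B$ in which each factor consists of consecutive integers. The upper bound follows from Lemma 6. The gain of $\chi$ is the total weight of its monochromatic rectangles with more than one cell.

Starting from $\chi_0$, we paint certain *patches* of cells with colour $+1$. We leave column 1 untouched, and leave at least three untouched columns between patches. In a monochromatic rectangle with more than one cell, each cell is repainted or adjacent to a repainted cell. Such a rectangle therefore lies within distance one of a single patch. Hence the gains of the patches add. Translating a patch by an even number of columns does not affect its gain.

We use three kinds of patch, described in the coordinates (column, depth).

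1. *One negative cell at depth 0.* At nonnegative depths it creates three horizontal rectangles and one vertical rectangle. Each has weight 1, so the gain is $4$.

2. *Two negative cells $(v,0)$ and $(v+1,1)$.* At nonnegative depths, the resulting positive component occupies columns $v-1,v,v+1$ at depth 0, columns $v,v+1,v+2$ at depth 1, and column $v+1$ at depth 2. Among its rectangles with more than one cell, $3+3+1$ have least depth 0 and $3+1$ have least depth 1. The gain is the odd number $\gamma=7+4\omega_1=O(1)$.

3. *An $m\times m$ square at depths $0,\dots,m-1$,* where $m\ge2$ is a power of two and $m=o(n)$. Its gain $g(m)$ satisfies
$$\kappa\, m^{f+4}\le g(m)\le O(m^{f+4}L^d)$$
for a constant $\kappa>0$. For the lower bound, apply (3) to the subrectangles with at least two columns and least depth at least $m/2$. For the upper bound, there are at most $(m+2)^4$ relevant rectangles, each of least depth at most $m$.

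**Step 4: attaining a prescribed gain.** Let $G$ be an integer with $0\le G\le n^{f+7/2}$. Let $X\ge2$ be the least power of two with $\kappa(2X)^{f+4}>n^{f+7/2}$. Then $X=O(n^{1-1/(2f+8)})$.

For $m=X,X/2,\dots,2$ in turn, subtract $g(m)$ from $G$ as often as possible. Before stage $m$ the remainder is less than $g(2m)$, so that stage uses $O(L^d)$ squares. The final remainder $r$ is less than $g(2)=O(L^d)$. Since $\gamma$ is odd, $3\gamma+r$ is a sum of at most three copies of $\gamma$ and $O(L^d)$ copies of $4$.

The corresponding patches have total gain $3\gamma+G$. Placed side by side from the left, they occupy $O(XL^d)=o(n)$ columns and reach depth $o(n)$. So the colouring is admissible for large $n$. The proposition follows with $M=|\mathcal F_{\chi_0}|+|\mathcal H|+3\gamma$. ∎

## 6. Adding deficits and the proof of Theorem 3

The *deficit* of a maximal collection $\mathcal S$ on $m$ ordered points is $s(m,d)-|\mathcal S|$. The next lemma adapts the standard idea of refining a regular zonotopal subdivision tile by tile.

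**Lemma 9.** Suppose there are maximal collections on $m_1,\dots,m_k>d$ points with deficits $\delta_1,\dots,\delta_k$, where $k\ge 1$. If $n\ge\sum m_j$, there is a maximal collection on $[n]$ with deficit $\sum\delta_j$.

*Proof.* Let $V\cong\mathbb R^d$ be the space of real polynomials of degree less than $d$. We use two elementary facts.

- **(F1)** A sign vector on a subset of $[n]$ with fewer than $d$ sign changes is the sign vector of some $\varphi\in V$ on that subset.
- **(F2)** On $i_0<\dots<i_d$, the value vectors of members of $V$ form a hyperplane $\sum_l(-1)^l\lambda_l\varphi(i_l)=0$ with all $\lambda_l>0$. This is the vanishing of the $d$-th divided difference. In particular, a member of $V$ that weakly alternates in sign on $d+1$ points is zero.

Choose disjoint sets $E_j\subseteq[n]$ with $|E_j|=m_j$. Put $\eta_i=j$ for $i\in E_j$, and $\eta_i=0$ for all other $i$. Consider the $n$ hyperplanes $\varphi(i)=\eta_i$ in $V$. Any $d$ of them meet in exactly one point, called a *vertex*. For a vertex $\varphi$, let $E_\varphi=\{i:\varphi(i)=\eta_i\}$.

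The constant polynomial $j$ is a vertex whose set is $E_j$. At this vertex let $\mathcal S_\varphi$ be the given collection, placed on $E_j$. At every other vertex let $\mathcal S_\varphi$ be a maximal collection on $E_\varphi$ with deficit zero. For this, use Theorem 1 with $k=0$, or take all vectors if $|E_\varphi|=d$.

For a sign vector $y$, put

$$R_y=\{\varphi\in V:\ y_i(\varphi(i)-\eta_i)\ge0\text{ for all }i\}.$$

This polyhedron contains no line, so it contains a vertex whenever it is nonempty. Define

$$\mathcal S=\{y:\ y|_{E_\varphi}\in\mathcal S_\varphi\text{ for some vertex }\varphi\in R_y\}.$$

*$\mathcal S$ is separated.* Suppose $y,y'\in\mathcal S$, with witnessing vertices $\varphi,\varphi'$, conflict on a $(d+1)$-set $K$. Then $y_i(\varphi(i)-\eta_i)\ge0\ge y_i(\varphi'(i)-\eta_i)$ for $i\in K$. By (F2), $\varphi=\varphi'$, and hence $K\subseteq E_\varphi$. This is a conflict within $\mathcal S_\varphi$, which is impossible.

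*The size of $\mathcal S$.* Let $\varphi\in R_y$ be a vertex. If $y|_{E_\varphi}$ is outer, (F1) lets us perturb $\varphi$ to make all the inequalities strict. Then $y$ is the sign vector of a region of the arrangement. If $y|_{E_\varphi}$ is inner, (F2) gives $R_y=\{\varphi\}$. So $\mathcal S$ consists of the sign vectors of all regions, together with one further vector for each inner member of each $\mathcal S_\varphi$.

By Zaslavsky's theorem [9], the number of regions is the sum of $|\mu(V,F)|$ over all nonempty intersections $F$ of the hyperplanes, where $\mu$ is the Möbius function. For $i<d$ there are $\binom ni$ intersections of codimension $i$, each contributing 1. A vertex lying on $m$ hyperplanes contributes $\big|\sum_{i<d}(-1)^i\binom mi\big|=\binom{m-1}{d-1}$. Therefore

$$|\mathcal S|=\sum_{i<d}\binom ni+\sum_\varphi\left[\binom{|E_\varphi|-1}{d-1}+\binom{|E_\varphi|-1}{d}\right]-\sum_j\delta_j=s(n,d)-\sum_j\delta_j.$$

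The last equality uses $\sum_\varphi\binom{|E_\varphi|}{d}=\binom nd$.

*$\mathcal S$ is maximal.* Let $y$ be separated from all of $\mathcal S$, and suppose first that $R_y$ is empty. By Helly's theorem, the inequalities indexed by some $(d+1)$-set $K$ are already inconsistent. The vector $y$ must alternate on $K$, since otherwise a large multiple of a polynomial from (F1) would satisfy them.

By (F2), the image of the map $\varphi\mapsto\big(y_i(\varphi(i)-\eta_i)\big)_{i\in K}$ is an affine hyperplane with a strictly positive normal vector. It misses the closed positive orthant, so it meets the open negative orthant. Hence some region has signs $-y$ on $K$. Its sign vector lies in $\mathcal S$ and conflicts with $y$, a contradiction.

So $R_y$ contains a vertex $\varphi$. Each member of $\mathcal S_\varphi$, extended by $y$ outside $E_\varphi$, lies in $\mathcal S$. Thus $y|_{E_\varphi}$ is separated from all of $\mathcal S_\varphi$, and belongs to it by maximality. Hence $y\in\mathcal S$. ∎

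**Proof of Theorem 3.** Put $\alpha=\lceil(d+2)/3\rceil$, so that $\alpha\le d-2$. Apply Proposition 8 for $f=\alpha-2,\dots,d-4$. For large $n$, consecutive intervals overlap, because $n^{f+3}L^d=o(n^{f+7/2})$.

It follows that there are constants $C$ and $m_0$ with the following property. For $m\ge m_0$, every integer in

$$J_m=\left[\binom{m-1}{d}-m^{d-1/2},\ \ \binom{m-1}{d}-Cm^\alpha(\log m)^d\right]$$

is the deficit of a maximal collection on $[m]$. By Lemma 9, it is also a deficit on $[n]$ for every $n\ge m$.

Since $\binom md-\binom{m-1}d=O(m^{d-1})$, we may increase $m_0$ so that $J_m$ and $J_{m+1}$ overlap for all $m\ge m_0$. Then every integer between $\min J_{m_0}$ and $\max J_n$ is a deficit on $[n]$.

Finally, Theorem 1 with $k=2$ gives deficit $2$ on $d+2$ points and deficit $2d+1$ on $d+3$ points. Every integer at least $2d$ is a sum of copies of these two numbers. By Lemma 9, the finitely many integers between $2d$ and $\min J_{m_0}$ are also deficits on $[n]$ once $n$ is large.

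So every integer in $[2d,\max J_n]$ is a deficit on $[n]$. Subtracting from $s$ gives the theorem. ∎

## 7. What remains open

The leading asymptotics of $\operatorname{sat}(n,d)$ are settled by Theorem 1, but its exact value is not. Theorem 2 places the exponent of the excess $\operatorname{sat}(n,d)-b$ between roughly $d/6$ and $d/3$, and we do not determine it. We also do not decide which odd deficits below $2d$ occur.
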